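\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill q.e.d.\par\medskip}

\begin{document}

\begin{center}
{\large\bf Bourgain's theorem on the disc algebra from Parseval's identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract.}
We give a short proof of Bourgain's theorem that every bounded operator from
the disc algebra into a space of cotype 2 is 2-summing, and therefore extends
to $C(\T)$. The only estimate taken from harmonic analysis is Parseval's
identity, which is applied twice. The same construction shows that $L_r/H^r$
has cotype 2 for $0<r\le 1$.

\bigskip

Bourgain's extension of Grothendieck's theorem to the disc algebra has been
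proved in several ways. The original argument [B1] rests on analytic
partitions of unity adapted to a weight, and that of Bourgain and Davis [BD]
on a mixed norm inequality. Pisier [P2] uses factorisation in $H^1$, the
vector valued M.~Riesz theorem and interpolation. The recent noncommutative
version of the cotype assertion [GHXZ] follows a scheme like Pisier's, with
the help of free products.

The shortest earlier proof that we know, and the closest to ours, is
Kislyakov's ([K1, K2]; see also [GK] and [W, III.I]). It first enlarges a
given weight, by an infinite iteration of harmonic conjugation, to a weight
$a^2$ such that $|\tilde a|\le Ca$. For weights of this kind it constructs
analytic cut-off functions, and these give an interpolation theorem for
weighted Hardy spaces. We keep Kislyakov's plan of changing the weight and
cutting off analytically, but one explicit formula takes the place of these
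steps. We need no iteration, no interpolation theory, no factorisation
theorem and no $L_p$ estimate for conjugate functions, and all the analytic
functions we construct are continuous on the closed disc.

We begin with the definitions. Scalars are complex. Let $X$ be a subspace of
$C(\Omega)$, with $\Omega$ compact, and let $1\le q<\infty$. For an operator
$u:X\to Y$, the $q$-summing norm $\pi_q(u)$ is the least $C\le\infty$ such
that
\[
 \sum\|uf_i\|^q\le C^q\,\Big\|\sum|f_i|^q\Big\|_\infty
\]
for all finite families $(f_i)$ in $X$, and $u$ is $q$-summing if
$\pi_q(u)<\infty$. (This is the usual definition, since point evaluations
norm $X$.) If $u$ is 2-summing, Pietsch's theorem (see [P1, Chapter 1])
provides a probability measure $\lambda$ on $\Omega$ such that
\begin{equation}\label{pietsch}
 \|uf\|^2\le\pi_2(u)^2\int|f|^2\,d\lambda\qquad(f\in X).
\end{equation}
Indeed, the functions $\pi_2(u)^2\sum|f_i|^2-\sum\|uf_i\|^2$ form a convex
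cone which misses the open cone of strictly negative continuous functions,
and $\lambda$ is obtained by separating the two.

We write $\E$ for the average over all choices of signs
$\eps=(\eps_1,\dots,\eps_n)$. The space $Y$ has cotype 2, with constant
$C_2$, if for all finite families $(y_i)$ in $Y$
\[
 \sum\|y_i\|^2\le C_2^2\;\E\Big\|\sum\eps_iy_i\Big\|^2 .
\]
Let $A\subset C(\T)$ be the disc algebra. Here is the result to be proved.

\head{Bourgain's Theorem:}
{\it Let $Y$ be a Banach space of cotype 2 with constant $C_2$, and put
$K=8\sqrt3\,C_2^2$. Every bounded operator $u:A\to Y$ is 2-summing, with
\[
 \pi_2(u)\le K\|u\|,
\]
and has an extension $\hat u:C(\T)\to Y$ with $\|\hat u\|\le K\|u\|$.
This applies to $Y=\ell_2$ with $K=8\sqrt3$, and to $Y=\ell_1$ or $L_1$ with
$K=24\sqrt3$.}

\medskip
Let $m$ be normalised Lebesgue measure on $\T$. ``Smooth'' will mean of class
$C^\infty$ on $\T$. The Herglotz transform of a smooth function $g\ge0$ is
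\[
 \cH g(z)=\hat g(0)+2\sum_{n\ge1}\hat g(n)z^n\qquad(|z|\le1).
\]
It belongs to $A$ and is smooth. Since
$\hat g(-n)=\overline{\hat g(n)}$, we have
\begin{equation}\label{parseval}
 \re\cH g=g\ \text{ on }\T,\qquad \int|\cH g|^2\,dm\le2\int g^2\,dm,
\end{equation}
the inequality being a consequence of Parseval's identity. In the open disc
$\re\cH g$ is the Poisson integral of $g$, so it is strictly positive there
unless $g=0$. Hence the principal square root $\sqrt{\cH g}$ belongs to $A$,
and its values lie in the closed sector $|\arg z|\le\pi/4$. If $g>0$, it has
no zero in the closed disc.

Everything depends on the following observation.

\head{Proposition 1:}
{\it Let $w>0$ be smooth, with $\int w\,dm=1$. There is a smooth $W\ge w$,
with $\int W\,dm\le2$, having the following property. For every smooth $f$
there is $S\in A$ such that
\[
 \re S\ge0,\qquad |S|\ge|f|\ \text{ on }\T,\qquad
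 \int|S|^4W\,dm\le2\int|f|^4W\,dm .
\]}

\head{Proof:}
Put $\Phi=\cH(\sqrt w)$ and $W=|\Phi|^2$. By \eqref{parseval}, $W\ge w$ and
$\int W\,dm\le2$. As $\Phi$ does not vanish, $|\Phi|$ is smooth, and we may
define
\[
 \Psi=\cH\big(|f|^2|\Phi|\big),\qquad S=\frac{\sqrt\Psi}{\sqrt\Phi}\in A .
\]
Both square roots take their values in the sector $|\arg z|\le\pi/4$, so
$\re S\ge0$. On $\T$ we have $|S|^2\ge\re\Psi/|\Phi|=|f|^2$. Finally, by
\eqref{parseval} again,
\[
 \int|S|^4W\,dm=\int|\Psi|^2\,dm\le2\int|f|^4W\,dm .
\]
\qed

For $0<s<1$ and $f\in A$, let $f_s(z)=f(sz)$. Thus $f_s=P_s*f$, where $P_s$
is the Poisson kernel, and $f_s\to f$ uniformly as $s\to1$. Given $u:A\to Y$,
we put $u_sf=u(f_s)$, so that $\|u_s\|\le\|u\|$.

\head{Proposition 2:}
{\it If $Y$ is any Banach space and $u:A\to Y$ is 2-summing, then
\[
 \pi_4(u)^2\le8\,\pi_2(u)\,\|u\| .
\]}

\head{Proof:}
Take $\lambda$ as in \eqref{pietsch}, fix $s$, and let $w=P_s*\lambda$. This
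function is smooth and strictly positive, with integral 1. Since
$|h_s|^2\le P_s*|h|^2$, we have
\begin{equation}\label{dom}
 \|u_sh\|^2\le\pi_2(u)^2\int|h|^2w\,dm\qquad(h\in A).
\end{equation}
Let $f\in A$ be a polynomial, let $W$ and $S$ be given by Proposition 1, and
let $t>0$. Because $\re S\ge0$, we have $|1+tS|\ge\max(1,t|S|)$ in the closed
disc. Therefore $g=f/(1+tS)$ belongs to $A$, and on $\T$
\[
 |g|\le\frac1t,\qquad |f-g|=t|S||g|\le t|S|^2 .
\]
We estimate $u_sg$ by the operator norm and $u_s(f-g)$ by \eqref{dom}:
\[
 \|u_sf\|\le\frac{\|u\|}{t}+t\,\pi_2(u)\Big(2\int|f|^4W\,dm\Big)^{1/2}.
\]
Taking the infimum over $t$ gives
$\|u_sf\|^4\le32\,\pi_2(u)^2\|u\|^2\int|f|^4W\,dm$. The weight $W$ does not
depend on $f$, and its integral is at most 2. So for any polynomials
$f_1,\dots,f_n\in A$,
\[
 \sum\|u_sf_i\|^4\le64\,\pi_2(u)^2\|u\|^2\,\Big\|\sum|f_i|^4\Big\|_\infty .
\]
It remains to let $s\to1$ and to use the density of the polynomials in $A$.
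\qed

The rest of the proof is the classical argument of Maurey [M], which is also
used in [B1] and [P2]. It requires only the simplest case of Khintchine's
inequality, obtained by expanding the fourth power:
\begin{equation}\label{khin}
 \E\Big|\sum\eps_ia_i\Big|^4
 =2\Big(\sum|a_i|^2\Big)^2+\Big|\sum a_i^2\Big|^2-2\sum|a_i|^4
 \le3\Big(\sum|a_i|^2\Big)^2 .
\end{equation}

\head{Proposition 3 (Maurey):}
{\it If $Y$ has cotype 2 with constant $C_2$, every $u:X\to Y$ satisfies
$\pi_2(u)^2\le\sqrt3\,C_2^2\,\pi_4(u)^2$.}

\head{Proof:}
Suppose $\sum|f_i|^2\le1$ and put $F_\eps=\sum\eps_if_i$. By \eqref{khin},
$\E|F_\eps|^4\le3$ at every point. Applying the definition of $\pi_4(u)$ to
the family $(F_\eps)$, we get
\[
 \sum\|uf_i\|^2\le C_2^2\big(\E\|uF_\eps\|^4\big)^{1/2}
 \le\sqrt3\,C_2^2\,\pi_4(u)^2 .
\]
\qed

\head{Proof of Bourgain's Theorem:}
If $u$ is 2-summing, Propositions 2 and 3 give
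$\pi_2(u)^2\le K\pi_2(u)\|u\|$, that is, $\pi_2(u)\le K\|u\|$. Now let $u$ be
merely bounded. The Cauchy--Schwarz inequality, applied to the Taylor series,
shows that $\|f_s\|_\infty^2\le(1-s^2)^{-1}\int|f|^2dm$. So $u_s$ is
2-summing, and consequently $\pi_2(u_s)\le K\|u\|$. Letting $s\to1$ we obtain
$\pi_2(u)\le K\|u\|$.

By \eqref{pietsch}, $u$ now extends, with norm at most $K\|u\|$, to the
closure of $A$ in $L_2(\lambda)$. To get $\hat u$, compose this extension
with the orthogonal projection onto that closure and with the natural map
$C(\T)\to L_2(\lambda)$.

Lastly, $C_2=1$ for a Hilbert space. From \eqref{khin} and H\"older's
inequality we have $(\sum|a_i|^2)^{1/2}\le\sqrt3\,\E|\sum\eps_ia_i|$.
Integrating this and using Minkowski's inequality shows that $C_2\le\sqrt3$
for $\ell_1$ and $L_1$.
\qed

\head{Remark 4:}
The exponent 4 is all that the theorem needs, but Proposition 1 also gives the
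whole of [P2, Proposition 3], in the form
\[
 \pi_q(u)\le14\,\pi_2(u)^{2/q}\|u\|^{1-2/q}\qquad(2<q<\infty).
\]
To see this, assume $u\ne0$ and modify the proof of Proposition 2 as follows.
Choose $S$ for the smooth function $(|f|^2+\delta)^{q/8}$, where $\delta>0$,
and put $\eta=tS/(1+tS)$ and $g=f(1-\eta^2)^2$. With $\tau=t|S|$, we have on
$\T$
\[
 |f|\le t^{-4/q}\tau^{4/q},\qquad|\eta|\le\min(1,\tau),\qquad
 |1-\eta^2|\le2/\max(1,\tau).
\]
Since $4/q<2$, it follows that $|g|\le4t^{-4/q}$ and
$|f-g|\le3t^{-4/q}\tau^2$. Let $I=\int|S|^4W\,dm$, and choose $t$ so that
$t^2\pi_2(u)I^{1/2}=\|u\|$. Then
$\|u_sf\|\le7\,\pi_2(u)^{2/q}\|u\|^{1-2/q}I^{1/q}$, where
$I\le2\int(|f|^2+\delta)^{q/2}W\,dm$. Let $\delta\to0$ and conclude as
before.

\medskip
Proposition 1 also leads directly to the cotype of the quotients $L_r/H^r$,
where $H^r$ is the closure of the analytic polynomials in $L_r(\T,m)$. The
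next statement is due to Bourgain [B1] for $r=1$ and to Pisier
[P2, Theorem 7] for $r<1$. One argument covers both cases.

\head{Theorem 5:}
{\it Let $0<r\le1$. Then $L_r/H^r$ has cotype 2, and every bounded operator
$u:c_0\to L_r/H^r$ satisfies $\pi_2(u)\le K_r\|u\|$, where $K_r$ depends only
on $r$.}

\head{Proof:}
Let $x_1,\dots,x_n\in L_r/H^r$. By density we may suppose that they are
classes of trigonometric polynomials. Put
\[
 M=\inf\int\Big(\sum|\phi_i|^2\Big)^{r/2}dm,\qquad
 R=\E\Big\|\sum\eps_ix_i\Big\|^r,
\]
where the infimum is over all representatives $\phi_i$ of the $x_i$.
Minkowski's inequality gives $(\sum\|x_i\|^2)^{r/2}\le M$, while
$R\le(\E\|\sum\eps_ix_i\|^2)^{r/2}$. Both $M$ and $R$ are homogeneous of
degree $r$. For the cotype assertion it is therefore enough to bound $R$ from
below, in terms of $r$ alone, when $M=1/2$.

Choose representatives $\phi_i$ which are trigonometric polynomials and
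satisfy $\int(\sum|\phi_i|^2)^{r/2}dm<1$. Then choose $\gamma>0$ so that
$w=(\gamma+\sum|\phi_i|^2)^{r/2}$ has integral 1, and let $W$ be given by
Proposition 1. Write $\phi_\eps=\sum\eps_i\phi_i$. By \eqref{khin},
\begin{equation}\label{four}
 \big(\E|\phi_\eps|^4\big)^{1/4}\le3^{1/4}\,W^{1/r}.
\end{equation}
Fix $\delta>0$. There are analytic polynomials $k_\eps$ and a number
$\beta>0$ such that the functions $\psi_\eps=\phi_\eps-k_\eps$ satisfy
$\E\int(\beta+|\psi_\eps|^2)^{r/2}dm\le R+\delta$. Apply Proposition 1 to
each of the smooth functions $(\beta+|\psi_\eps|^2)^{r/8}W^{-1/4}$. We obtain
$S_\eps\in A$ with $\re S_\eps\ge0$ and
\begin{equation}\label{small}
 |\psi_\eps|\le|S_\eps|^{4/r}W^{1/r},\qquad
 \E\int|S_\eps|^4W\,dm\le2(R+\delta).
\end{equation}
Let $N=\lceil4/r\rceil$ and $\theta_\eps=(1+S_\eps)^{-N}\in A$. Since
$|1+S_\eps|\ge\max(1,|S_\eps|)$, we have
\[
 |1-\theta_\eps|\le N|S_\eps|,\qquad
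 |\theta_\eps\psi_\eps|\le\min(1,|S_\eps|)^{4/r}\,W^{1/r}
 \le|S_\eps|\,W^{1/r}.
\]
Hence the function
$\rho_\eps=\phi_\eps-\theta_\eps k_\eps
=(1-\theta_\eps)\phi_\eps+\theta_\eps\psi_\eps$
satisfies $|\rho_\eps|\le|S_\eps|\,(N|\phi_\eps|+W^{1/r})$.

Now $\phi_i'=\E(\eps_i\rho_\eps)=\phi_i-\E(\eps_i\theta_\eps k_\eps)$ is
another representative of $x_i$. By Bessel's inequality, H\"older's
inequality and \eqref{four}, we have at every point of $\T$
\[
 \Big(\sum|\phi_i'|^2\Big)^{1/2}\le\big(\E|\rho_\eps|^2\big)^{1/2}
 \le2N\big(\E|S_\eps|^4\big)^{1/4}\,W^{1/r}.
\]
We raise this to the power $r$ and integrate. H\"older's inequality for the
measure $W\,dm$, whose mass is at most 2, together with \eqref{small}, yields
\[
 \frac12=M\le(2N)^r\int\big(\E|S_\eps|^4\big)^{r/4}\,W\,dm
 \le2\,(2N)^r(R+\delta)^{r/4}.
\]
Letting $\delta\to0$ we find $R\ge4^{-4/r}(2N)^{-4}$. Thus $L_r/H^r$ has
cotype 2, with a constant $C_2$ depending only on $r$.

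For the second assertion it suffices, by density, to consider
$u:\ell_\infty^n\to L_r/H^r$, and such an operator is 2-summing. The range
satisfies $\|x+y\|\le\kappa(\|x\|+\|y\|)$ with $\kappa=2^{1/r-1}$. The proofs
of \eqref{pietsch} and of Proposition 3 make no use of the triangle
inequality in $Y$, so both remain valid. For $f\in\ell_\infty^n$, the
splitting $f=g+(f-g)$ with $g=f/(1+t|f|)$ gives
\[
 \|uf\|\le\kappa\bigg(\frac{\|u\|}{t}
 +t\,\pi_2(u)\Big(\int|f|^4d\lambda\Big)^{1/2}\bigg).
\]
Taking the infimum over $t$, we get
$\pi_4(u)^2\le4\kappa^2\pi_2(u)\|u\|$. Proposition 3 then shows that
$\pi_2(u)\le4\sqrt3\,\kappa^2C_2^2\|u\|$.
\qed

\head{Final Remarks:}

1) Here is why the iteration can be dropped. Cut-off functions of
Kislyakov's type are built from quotients $\cH a/(\cH a+\cH b)$ with
$a,b\ge0$. The imaginary parts in the denominator may cancel, so it is
estimated from below by $a+b$, and one must then arrange that $|\cH a|\le Ca$.
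Our cut-off function is $\sqrt\Phi/(\sqrt\Phi+t\sqrt\Psi)$. The two terms of
its denominator make an angle of at most $\pi/2$ and cannot cancel. So no
relation between $\Phi$ and its real part is needed, and $|\Phi|^2$ itself
serves as the new weight.

2) Reducing the theorem to an inequality like that of Proposition 2 is
Bourgain's idea, and the extrapolation which finishes the proof is Maurey's.
Cut-off functions of the form $(1+S)^{-N}$ with $\re S\ge0$ are a standard
tool; see for instance [KZ, Lemma 3.1]. In qualitative terms, Proposition 1
belongs to the theory of BMO-regular lattices, for which see [Ka]. What we
believe to be new is the formula for $W$ and $S$, and the short proofs of
Proposition 2 and Theorem 5 that result from it.

3) Like the proof in [P2], ours approximates $u$ by operators already known to
be 2-summing. It therefore does not recover the results of [B2] on arbitrary
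bilinear forms on $H^\infty$. We have not considered the $(q,p)$-summing
operators studied in [K2].

\begin{center}{\bf References}\end{center}

\begin{list}{}{\setlength{\leftmargin}{4.5em}\setlength{\labelwidth}{4em}
\setlength{\itemsep}{1pt}}

\item[{[B1]}] J. Bourgain, New Banach space properties of the disc algebra and
$H^\infty$. Acta Math. 152 (1984) 1--48.

\item[{[B2]}] J. Bourgain, Bilinear forms on $H^\infty$ and bounded bianalytic
functions. Trans. Amer. Math. Soc. 286 (1984) 313--337.

\item[{[BD]}] J. Bourgain and W. J. Davis, Martingale transforms and complex
uniform convexity. Trans. Amer. Math. Soc. 294 (1986) 501--515.

\item[{[GK]}] T. W. Gamelin and S. V. Kislyakov, Uniform algebras as Banach
spaces. Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland,
2001, 671--706.

\item[{[GHXZ]}] Y. Gao, J. Huang, R. Xu and Y. Zhu, Cotype 2 for Hardy
quotients of noncommutative $L^1$-spaces. arXiv:2612.01294 (2026).

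\item[{[Ka]}] N. J. Kalton, Complex interpolation of Hardy-type subspaces.
Math. Nachr. 171 (1995) 227--258.

\item[{[K1]}] S. V. Kislyakov, Truncating functions in weighted $H^p$ and two
theorems of J. Bourgain. Preprint, Uppsala University, 1989.

\item[{[K2]}] S. V. Kislyakov, Absolutely summing operators on the disc
algebra. Algebra i Analiz 3:4 (1991) 1--77; St. Petersburg Math. J. 3 (1992)
705--774.

\item[{[KZ]}] S. V. Kislyakov and I. K. Zlotnikov, Interpolation for
intersections of Hardy-type spaces. arXiv:1903.09959 (2019).

\item[{[M]}] B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs
lin\'eaires \`a valeurs dans les espaces $L^p$. Ast\'erisque 11 (1974).

\item[{[P1]}] G. Pisier, Factorization of linear operators and geometry of
Banach spaces. CBMS 60, Amer. Math. Soc., 1986.

\item[{[P2]}] G. Pisier, A simple proof of a theorem of Jean Bourgain.
arXiv:math/9201228 (1992).

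\item[{[W]}] P. Wojtaszczyk, Banach spaces for analysts. Cambridge University
Press, 1991.

\end{list}

\end{document}
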